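# Exact phase diagram and bandwidth of the off-diagonal Aubry-André model with *p*-wave pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The off-diagonal Aubry-André chain with staggered hopping, incommensurate hopping and *p*-wave pairing has a rich phase diagram, so far known from numerics. We derive it for all couplings and every irrational modulation frequency. The model splits into two dimerized chains whose periodic approximants obey an exact supercell dispersion relation. This relation forces the Lyapunov exponent to vanish on the whole spectrum, so the model has no exponentially localized phase. We also obtain the total bandwidth in closed form, and it locates the extended-critical transition. The reported mobility-edge phase is a superposition of one extended and one critical chain. Edge zero modes survive in part of the region previously classified as trivial.

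## I. Introduction

Quasiperiodic lattices display Anderson localization [1] without randomness and can be built with ultracold atoms [2]. Their prototype is the Aubry-André (AA) model [3]. It is extended, critical or localized according to the modulation strength, and both its threshold and its total bandwidth are known exactly.

Much less is known when the modulation acts on the hopping and has both a commensurate and an incommensurate part. Cestari *et al.* [4] reported localized phases at strong modulation, whereas Ref. [5] found mostly critical states. Liu, Wang, Chen and Gao [6] added *p*-wave pairing. For one dimerization and the golden-mean frequency, they numerically identified nine extended, mobility-edge and critical regions.

Analytic results cover the undimerized chain. It is a limit of the extended Harper model, whose Lyapunov exponent, spectral type and fractal properties are well studied [7–9]. The closest work is that of Liu and Xia [10]. They treated zero dimerization with Avila's global theory, and conjectured from numerics that the dimerized chain is critical above threshold. With two sites per cell, however, the complexified Lyapunov exponent can have an intermediate slope, so the usual asymptotic argument does not determine it. The chiral criterion of Ref. [11] assumes uniform or purely quasiperiodic hopping and does not apply. In the related Ising chains, strong modulation generically does localize the excitations [12].

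Our aim is to settle the dimerized problem, including pairing. The Hamiltonian of Ref. [6] is

$$
\mathcal H=\sum_j\left[-t_jc_j^\dagger c_{j+1}+\Delta c_j^\dagger c_{j+1}^\dagger+\mathrm{H.c.}\right],\qquad t_j=t+(-1)^j\lambda+V\cos(2\pi\beta j+\phi). \tag{1}
$$

We allow any real $t,\lambda,\Delta$, any $V>0$ and any irrational $\beta$. The quasiparticle problem is the direct sum of two chains

$$
(J\psi)_j=a_j\psi_{j+1}+a_{j-1}\psi_{j-1},\qquad a_j=t+(-1)^j\delta+V\cos(2\pi\beta j+\phi), \tag{2}
$$

with $\delta=\lambda+\Delta$ and $\delta=\lambda-\Delta$. Let $\Sigma$ be the spectrum of $J$, which does not depend on $\phi$, and put

$$
V_c(\delta)=\big||t|-|\delta|\big|,\qquad V_g(\delta)=|t|+|\delta|.
$$

Our main results are as follows.

**(A) No exponential localization.** The Lyapunov exponent vanishes at every $E\in\Sigma$, also for complex $\phi$. For almost every real $\phi$, no eigenvector on the infinite chain decays exponentially.

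**(B) Total bandwidth.** The Lebesgue measure of the spectrum is

$$
|\Sigma|=4\max(V_c-V,\,0). \tag{3}
$$

**(C) Spectral type.** For $V<V_c$ the spectrum is purely absolutely continuous for almost every $\phi$. For $V\ge V_c$ it is a Cantor set of measure zero. For $V_c\le V<V_g$ it is purely singular continuous for every $\phi\notin\pi\beta\mathbb Z+\pi\mathbb Z$.

**(D) Gap and edge modes.** There is a gap at $E=0$ exactly when $t\delta\ne0$ and $V<V_g$. For almost every $\phi$, the half-chain $j\ge1$ has a zero mode exactly when $t\delta>0$ and $V<V_g$.

Following Refs. [10, 11], we call a chain *critical* when its Lyapunov exponent vanishes on the spectrum and it has no absolutely continuous part. With $V_\pm=V_c(\lambda\pm\Delta)$, the full model has three phases.

| Modulation | Phase | Content |
|---|---|---|
| $V<\min V_\pm$ | extended | two extended chains |
| $\min V_\pm\le V<\max V_\pm$ | mixed | one extended and one critical chain |
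| $V\ge\max V_\pm$ | critical | two critical chains |

Thus the conjecture of Ref. [10] holds in this sense. For $V\ge V_g$ we do not exclude eigenvectors that decay more slowly than exponentially. The statements for almost every $\phi$ need not include a prescribed value such as $\phi=0$.

Section II proves (A)–(C), Sec. III proves (D), and Sec. IV concludes.

## II. Extended-critical phase transition

The Bogoliubov-de Gennes equations of (1) are

$$
\begin{aligned}
Eu_j&=-t_{j-1}u_{j-1}-t_ju_{j+1}-\Delta(v_{j-1}-v_{j+1}),\\
Ev_j&=t_{j-1}v_{j-1}+t_jv_{j+1}+\Delta(u_{j-1}-u_{j+1}).
\end{aligned}
$$

The combinations $\psi_j^\pm=[u_j\pm(-1)^jv_j]/\sqrt2$ satisfy $-J\psi^\pm=E\psi^\pm$ with $\delta=\lambda\pm\Delta$. This is the familiar splitting of the zero-field XY chain [13]. Since $-J$ is unitarily equivalent to $J$, it suffices to study (2).

Define

$$
T_j=\begin{pmatrix}E&-a_{j-1}\\ a_j&0\end{pmatrix},
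$$

so that $T_j/a_j$ maps $(\psi_j,\psi_{j-1})$ to $(\psi_{j+1},\psi_j)$. For the even and odd bonds set

$$
\kappa_e=\operatorname{arccosh}\max\Big(1,\frac{|t+\delta|}{V}\Big),\qquad \kappa_o=\operatorname{arccosh}\max\Big(1,\frac{|t-\delta|}{V}\Big).
$$

By Jensen's formula, the mean of $\ln|a_j|$ at the complex phase $\phi+iy$ is

$$
I(y)=\ln\frac V2+\frac{\max(\kappa_e,|y|)+\max(\kappa_o,|y|)}{2}.
$$

The complexified Lyapunov exponent is

$$
\gamma(E,y)=\lim_{n\to\infty}\frac1{2n}\int_0^{2\pi}\ln\big\|(T_{2n}\cdots T_1)(\phi+iy)\big\|\frac{d\phi}{2\pi}-I(y).
$$

We write $\gamma(E)=\gamma(E,0)$. Since $\det T_j=a_ja_{j-1}$, we always have $\gamma(E,y)\ge0$.

We use four known facts.

1. The top Lyapunov exponent of an analytic one-frequency matrix cocycle, singular or not, is jointly continuous in the cocycle and the frequency at every irrational frequency ([14], Theorem 1.5). At a rational frequency it is the phase average of the log spectral radius over one period, divided by the period.
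2. The union over $\phi$ of the spectra is continuous in $(\beta,\delta)$ in the Hausdorff metric. This follows by cutting off approximate eigenvectors [15].
3. The Thouless formula $\gamma(E)=\int\ln|E-E'|\,dN(E')-I(0)$ holds, where $dN$ is the density of states and has support $\Sigma$. In particular, $\gamma>0$ off $\Sigma$ and $dN$ has no atoms.
4. Consider an analytic quasiperiodic Jacobi operator with irrational frequency and nowhere vanishing hopping. Call an energy subcritical if its Lyapunov exponent vanishes for all small $|y|$. For almost every phase, the spectrum is purely absolutely continuous on the subcritical energies ([8], using Avila's almost reducibility theorem [16]).

### A. Supercell dispersion

Let $\beta=p/q$ in lowest terms with $q$ odd, so that $J$ has period $2q$. With $C_q$ the Chebyshev polynomial of the first kind, the product of the hoppings over one period is

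$$
P(\phi)=\prod_{j=1}^{2q}a_j=4\Big(\frac V2\Big)^{2q}\prod_\pm\Big[C_q\Big(\frac{t\pm\delta}{V}\Big)+\cos q\phi\Big]. \tag{4}
$$

Let $D(E,\phi)=\operatorname{tr}T_{2q}\cdots T_1$. The key identity is

$$
D(E,\phi)=F(E)-2P(\phi), \tag{5}
$$

where the monic polynomial $F$ does not depend on $\phi$. This is a relation of Chambers type [17]. Degree counting alone would allow a term proportional to $\cos q\phi$ with an energy-dependent coefficient. The point of (5) is that no such dependence occurs.

*Proof.* Put $z=e^{i\phi}$ and $\omega=e^{2\pi ip/q}$, and fix a real $E$. As $z\to\infty$ we have $a_j\sim(V/2)\omega^jz$. Therefore

$$
S(z)=-\frac{\omega}{a_1a_2}T_2T_1=-\frac{\omega}{a_1a_2}\begin{pmatrix}E^2-a_1^2&-Ea_0\\ Ea_2&-a_0a_2\end{pmatrix}
$$

is holomorphic at infinity, with $S(\infty)=\mathbb 1$. The product

$$
M(z)=S(\omega^{2q-2}z)\cdots S(\omega^2z)S(z)=-\frac{T_{2q}\cdots T_1}{P}
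$$

satisfies

$$
M(\infty)=\mathbb 1,\qquad \det M=1,\qquad M(\omega^2z)=S(z)M(z)S(z)^{-1}.
$$

Let $M_lz^{-l}$ be the first nonzero term of $M-\mathbb 1$, if there is one. The last relation gives $\omega^{-2l}M_l=M_l$, so $q$ divides $l$. Hence $M-\mathbb 1=O(z^{-q})$, and

$$
2+\frac DP=2-\operatorname{tr}M=\det(M-\mathbb 1)=O(z^{-2q}).
$$

Since $P=O(z^{2q})$, the Laurent polynomial $D+2P$ is bounded at infinity. It is real on $|z|=1$, so it is constant. ∎

Examining $z=\infty$ in this way was suggested by the apparent singularities of $q$-Heun equations [18].

The Bloch matrix at quasimomentum $k$ has characteristic polynomial $D-2P\cos k$. The bands are therefore given by

$$
F(E)=4P(\phi)\cos^2(k/2). \tag{6}
$$

### B. Lyapunov exponent

Let $E\in\Sigma$, and choose $p_n/q_n\to\beta$ with $q_n$ odd. By fact 2 there are energies $E_n\to E$ lying in the periodic spectra at some real phases $\phi_n$. Equation (6) gives $|F(E_n)|\le4|P(\phi_n)|$.

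Write $q=q_n$. From (4), for all real $\phi$ and $y$,

$$
|P(\phi+iy)|\le16\,e^{2qI(y)}.
$$

Since $I(0)\le I(y)$, identity (5) yields

$$
|D(E_n,\phi+iy)|\le96\,e^{2qI(y)}.
$$

A $2\times2$ matrix with trace $D$ and determinant $P^2$ has spectral radius at most $|D|+|P|$. The growth rate per site of the approximant is thus at most $I(y)+(\ln112)/2q$.

Now apply fact 1 to the cocycle $T_2T_1$, whose frequency is $2\beta$. In the limit we obtain $\gamma(E,y)\le0$, and hence

$$
\gamma(E,y)=0\qquad\text{for all }E\in\Sigma,\ y\in\mathbb R. \tag{7}
$$

By unique ergodicity [19], for each $E\in\Sigma$ we have $\|T_n\cdots T_1\|\le e^{nI(0)+o(n)}$ at every real $\phi$. For almost every $\phi$, independently of $E$, we also have $|a_1\cdots a_n|=e^{nI(0)+o(n)}$. The normalized transfer matrix then has norm $e^{o(n)}$. Its determinant $a_0/a_n$ is bounded away from zero, so its inverse also has norm $e^{o(n)}$. No nonzero solution can decay exponentially, which proves (A).

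### C. Total bandwidth

**Upper bound.** We show that (7) implies $|\Sigma|\le4|a_j|$ for almost every $\phi$ and every $j$. Inequalities of this kind are known from Kotani theory [20, 21]. We give the argument because our hoppings can come arbitrarily close to zero.

For almost every $\phi$ no hopping vanishes, and a gauge transformation makes all $a_j$ positive. At $\zeta=E+i\epsilon$, let $f^R$ and $f^L$ be the solutions decaying to the right and to the left. Put

$$
X_j=-a_j\frac{f^R_{j+1}}{f^R_j},\qquad Y_j=a_j\frac{f^L_{j+1}}{f^L_j}.
$$

These are Herglotz functions of $\zeta$, and the Green function is $G_{jj}=-1/(X_j+Y_j)$. They obey

$$
-\frac{a_{j-1}^2}{X_{j-1}}=\zeta+X_j,\qquad -\frac{a_{j-1}^2}{Y_{j-1}}=Y_j-\zeta.
$$

Set $n_+=\operatorname{Im}X+\epsilon/2$ and $n_-=\operatorname{Im}Y-\epsilon/2$. Let $\langle\cdot\rangle$ denote the average over $\phi$ and the parity of $j$. Take imaginary parts of the two recursions, then logarithms, and average. All the logarithms are integrable because $\ln a_j$ is. Using $\langle\ln|Y/a|\rangle=-\langle\ln|X/a|\rangle=\gamma(\zeta)$, we get

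$$
\Big\langle\ln\frac{n_\pm+\epsilon/2}{n_\pm-\epsilon/2}\Big\rangle=2\gamma(\zeta),\qquad\text{so}\qquad \Big\langle\frac1{n_\pm}\Big\rangle\le\frac{2\gamma(\zeta)}{\epsilon}.
$$

The Thouless formula gives $\langle\operatorname{Im}G_{jj}\rangle=\partial_\epsilon\gamma$. Therefore

$$
\Big\langle\Big(\frac1{n_+}+\frac1{n_-}\Big)\frac{|X+\bar Y+i\epsilon|^2}{|X+Y|^2}\Big\rangle
=\Big\langle\frac1{n_+}+\frac1{n_-}-4\operatorname{Im}G_{jj}\Big\rangle
\le4\Big(\frac\gamma\epsilon-\partial_\epsilon\gamma\Big).
$$

For almost every $E\in\Sigma$, the derivative $\partial_\epsilon\gamma$ has a finite limit as $\epsilon\to0$. By (7), $\gamma/\epsilon$ has the same limit. Fatou's lemma then shows that the boundary values satisfy

$$
Y=-\bar X,\qquad \operatorname{Im}X>0
$$

for almost every $\phi$ and almost every $E\in\Sigma$.

For the bond $j$, with $a=a_j$, consider

$$
d(\zeta)=1-a\,(G_{jj}+G_{j+1,j+1}+2G_{j,j+1})=\frac{(a-X_j)(a+Y_j)}{a\,(X_j+Y_j)}.
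$$

The function $-d$ is Herglotz, and $d=1+2a/\zeta+O(\zeta^{-2})$. Hence

$$
\ln d(\zeta)=\int\frac{\xi(E)\,dE}{\zeta-E},\qquad 0\le\xi\le1,\qquad\int\xi\,dE=2a.
$$

At almost every point of $\Sigma$, $d$ is purely imaginary and nonzero, so $\xi=1/2$ there. Thus $|\Sigma|\le4a$. The essential infimum of $|a_j|$ over $\phi$ and $j$ is $\max(V_c-V,0)$, which gives the upper bound in (3).

**Lower bound.** Only $V<V_c$ remains. The spectrum depends only on $|a_j|$, so the signs of $t$ and $\delta$ can be absorbed by shifting $j$ and $\phi$. Multiplying $a_j$ by $(-1)^j$ exchanges $t$ and $\delta$ and sends $\beta$ to $\beta+1/2$ [5, 10]. We may therefore assume $t>\delta\ge0$.

First let $\delta>0$, let $\beta=p/q$ with $q\ge3$ odd, and set $\phi=\pi$. We adapt the parity method of Refs. [15, 22]. The chain is symmetric about the bonds $0$ and $q$, where

$$
a_0=t+\delta-V,\qquad a_q=t-\delta-V.
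$$

For signs $\sigma,\tau$, let $h_{\sigma\tau}$ be the restriction of $J$ to sites $1,\dots,q$, with potentials $\sigma a_0$ and $\tau a_q$ added on the first and last sites. Let $Q_{\sigma\tau}$ be its monic characteristic polynomial. Sorting periodic and antiperiodic solutions by parity gives

$$
F-4P(\pi)=Q_{++}Q_{--},\qquad F=Q_{+-}Q_{-+}. \tag{8}
$$

Define $\Omega_\sigma=\{E:Q_{\sigma+}Q_{\sigma-}\le0\}$. By rank-one interlacing, $\Omega_\sigma$ consists of $q$ disjoint intervals, each joining an eigenvalue of $h_{\sigma-}$ to one of $h_{\sigma+}$. Their total length is the trace difference $2a_q$. If $\Omega_+$ and $\Omega_-$ are disjoint, then (6) and (8) place both in the spectrum, which then has measure at least $4a_q$.

To prove disjointness, vary $V$ in $(0,t-\delta)$. As $V\to t-\delta$, only $a_q$ tends to zero. The two sets shrink to the spectra of two irreducible Jacobi matrices that differ only in their first diagonal entry, and these spectra are disjoint.

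If the sets ever meet, they share an endpoint at the largest such $V$. Then some $Q_{+\tau}$ and $Q_{-\tau'}$ have a common root $E$. There are three cases.

- If $\tau=\tau'$, this contradicts strict rank-one interlacing.
- If $E$ is a double root of $F-4P(\pi)$, then $0<F(E)<4P(0)$, because $0<P(\pi)<P(0)$. So $E$ lies strictly inside a band of the chain at $\phi=0$. Floquet theory gives $F'(E)\ne0$ there, a contradiction.
- If $E$ is a double root of $F$, it is a double antiperiodic eigenvalue for every real $\phi$. Thus $T_{2q}\cdots T_1=-P\,\mathbb 1$ for all real $\phi$, and by analyticity for all complex $\phi$. Choose a complex $\phi$ with $a_1=0$, so that $P=0$. Since $0<\kappa_o<\kappa_e$ and the odd bonds have distinct phases, no other hopping in the period vanishes. Then $T_2T_1\ne0$ and $T_3,\dots,T_{2q}$ are invertible. The product is nonzero, again a contradiction.

The periodic spectrum therefore has measure at least $4(t-\delta-V)$. Finally, take $p_n/q_n\to\beta$ and positive $\delta_n\to\delta$. By fact 2 the periodic spectra eventually lie in any given neighborhood of $\Sigma$. Hence $|\Sigma|\ge4(V_c-V)$, which completes the proof of (B).

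### D. Spectral type

**Below $V_c$.** The restriction of $J^2$ to either sublattice is an analytic quasiperiodic Jacobi operator with frequency $2\beta$. Its hopping $a_ja_{j+1}$ has no zeros in the strip $|y|<\min(\kappa_e,\kappa_o)$.

For $E\ne0$, the relation $E\psi_{j-1}=a_{j-1}\psi_j+a_{j-2}\psi_{j-2}$ conjugates its transfer matrix at $E^2$ to the two-step transfer matrix of $J$, analytically in this strip. By (7), every nonzero energy in its spectrum is subcritical. If zero belongs to the spectrum, it is not isolated, and fact 1 covers it too. By fact 4, $J^2$ is purely absolutely continuous for almost every $\phi$, and so is $J$.

**At and above $V_c$.** By (3), $\Sigma$ has measure zero. By fact 3 it has no isolated points. It is therefore a Cantor set and supports no absolutely continuous spectrum at any $\phi$.

**No eigenvalues below $V_g$.** We combine a dual Wronskian argument, in the spirit of Refs. [8, 23], with Herman's bound [24]. Suppose $J\psi=E\psi$ with $0\ne\psi\in\ell^2$. Put $\alpha=2\pi\beta$ and $\theta=\phi-\alpha/2$, and define

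$$
\hat\psi(k)=\sum_j\psi_je^{ijk},\qquad w(k)=\begin{pmatrix}\hat\psi(k)\\ i\hat\psi(k+\pi)\end{pmatrix},\qquad g(k)=V\cos(k+\alpha/2).
$$

With $k_n=k+n\alpha$, the sequence $w_n=e^{in\theta}w(k_n)$ solves, for almost every $k$,

$$
g(k_n)\sigma_zw_{n+1}+g(k_{n-1})\sigma_zw_{n-1}+(2t\cos k_n\,\sigma_z+2\delta\sin k_n\,\sigma_x)w_n=Ew_n. \tag{9}
$$

The coefficients are real and symmetric, so $\bar w_n$ is also a solution. The Wronskian of the two is proportional to

$$
g(k)\operatorname{Im}\big[e^{i\theta}w(k)^\dagger\sigma_zw(k+\alpha)\big].
$$

It is invariant under $k\to k+\alpha$, and hence constant. The bracket is integrable and $1/g$ is not, so this constant is zero.

If the two solutions were proportional, their ratio would be a measurable eigenfunction of the rotation with eigenvalue $e^{2i\theta}$. That requires $\phi\in\pi\beta\mathbb Z+\pi\mathbb Z$. For every other $\phi$ they span an invariant Lagrangian plane of the $4\times4$ transfer matrix $A(k)$ of (9).

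Since $w\in L^2$, both solutions grow subexponentially in both directions, so both exponents on this plane vanish. The Wronskian identifies the quotient space with the dual of the plane. Thus all four exponents of $A$ vanish.

On the other hand, $e^{ik}g(k)A(k)$ is a polynomial in $e^{ik}$. Both the mean of $\ln|g|$ and the value of $\ln|e^{ik}g|$ at $e^{ik}=0$ equal $\ln(V/2)$. By subharmonicity, the top exponent is at least the log spectral radius of $A$ at $e^{ik}=0$. There (9) becomes

$$
\frac V2\big(e^{-i\alpha/2}w_{n+1}+e^{i\alpha/2}w_{n-1}\big)+(t-\delta\sigma_y)w_n=0,
$$

whose multipliers have moduli $e^{\pm\kappa_e}$ and $e^{\pm\kappa_o}$. For $V<V_g$ the top exponent is therefore positive. This contradiction completes the proof of (C).

### E. The mixed phase

At $t=1$, $\lambda=0.5$ and $\Delta=0.8$, the thresholds are $V_+=0.3$ and $V_-=0.7$. They agree with Ref. [6], where $V=0.25$ was found to be extended, $V=0.35$ and $0.65$ to have mobility edges, and $V=0.75$ to be critical.

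Neither chain has a mobility edge of its own. In the mixed phase, exactly half of the density of states belongs to the extended chain and half to the critical chain.

The two kinds of states need not be separated by a single value of $|E|$. Take $\lambda=\Delta=t/2$ and $0<V<t$. The extended chain has $\delta=0$. Its spectrum contains $0$ by (D), and reaches at least $2t$, as a long constant trial vector shows. The critical chain has $\delta=t$ and is gapped at zero. For this chain, fact 3 and Eq. (10) below give

$$
\int\ln|E|\,dN=\ln\frac{2t+\sqrt{4t^2-V^2}}{2}<\ln2t.
$$

A critical energy therefore lies strictly between two energies of the extended spectrum on the half-line $E\ge0$.

## III. Topological phase transition

At $E=0$ the matrix $T_2T_1=-\operatorname{diag}(a_1^2,a_0a_2)$ is diagonal, so

$$
\gamma(0)=\tfrac12|\kappa_e-\kappa_o|. \tag{10}
$$

Equation (7) and fact 3 show that $\Sigma$ is exactly the zero set of $\gamma$. The gap at zero is therefore open precisely when $\kappa_e\ne\kappa_o$. This is equivalent to $t\delta\ne0$ and $V<V_g$.

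On the half-chain $j\ge1$ with nonzero hoppings, the only zero-energy solution is

$$
\psi_{2n}=0,\qquad\psi_{2n+1}=(-1)^n\psi_1\prod_{i=1}^n\frac{a_{2i-1}}{a_{2i}}. \tag{11}
$$

For almost every $\phi$, its decay rate per site is $(\kappa_e-\kappa_o)/2$. It is thus normalizable for $\kappa_e>\kappa_o$ and not for $\kappa_e<\kappa_o$. If $\kappa_e=\kappa_o$, the logarithm of the product is an ergodic sum of mean zero. Such sums are recurrent for almost every $\phi$ [25], so (11) is again not normalizable. The condition $\kappa_e>\kappa_o$ means $t\delta>0$ and $V<V_g$, which proves (D).

When $\kappa_e>\kappa_o$, the denominators in (11) are bounded away from zero. Unique ergodicity then gives exponential decay at every $\phi$, including $\phi=0$.

On an open chain of even length, truncating such a mode and using chiral symmetry produces a pair of levels exponentially close to zero. We therefore define $N_0$ as twice the number of half-chain zero modes, which matches the counting of Ref. [6]. For $t,\lambda>0$ and $\Delta\ge0$,

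$$
N_0=\begin{cases}4,&\Delta<\lambda\ \text{ and }\ V<t+\lambda-\Delta,\\ 0,&V\ge t+\lambda+\Delta,\\ 2,&\text{otherwise.}\end{cases} \tag{12}
$$

The full model is gapped exactly when $\Delta\ne\lambda$ and $V<t+|\lambda-\Delta|$. At $t=1$ and $\lambda=0.5$, this gives the three gap-closing lines $\Delta=0.5$, $V=1.5-\Delta$ and $V=0.5+\Delta$ observed in Ref. [6].

Equation (12) also contains a fourth line, $V=t+\lambda+\Delta$. In the wedge

$$
t+|\lambda-\Delta|\le V<t+\lambda+\Delta,
$$

the chain with $\delta=\lambda-\Delta$ is gapless, while the other chain keeps its gap and its edge mode. For example, Ref. [6] reports no zero modes at $(\Delta,V)=(0.8,1.35)$. There (11) is an exact zero mode, with decay rate at least $\frac12\operatorname{arccosh}(2.3/1.35)$ per site.

This mode is isolated within its own chain but embedded in the spectrum of the other, so the total gap does not detect it. Its protection relies on the decoupling of the two chains.

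## IV. Conclusions

We have determined the phase boundaries of the off-diagonal AA model with staggered hopping and *p*-wave pairing for all couplings and all irrational frequencies. The supercell identity (5) makes the Lyapunov exponent vanish on the whole spectrum. Each Majorana chain passes from extended to critical at $V_c$, where its bandwidth $4(V_c-V)$ reaches zero. It loses its central gap, if it has one, at $V_g$.

The proof of (5) uses the period-two staggering and the common cosine modulation of all bonds. We make no claim about other commensurate periods. Subexponentially decaying eigenvectors at $V\ge V_g$ and the multifractal exponents are not settled here.

The linear closing of the bandwidth and the edge modes in the gapless wedge are two predictions that could be tested in the cold-atom setting proposed in Ref. [6].

## References

1. P. W. Anderson, Phys. Rev. **109**, 1492 (1958).
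2. G. Roati *et al.*, Nature **453**, 895 (2008).
3. S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).
4. J. C. C. Cestari, A. Foerster, and M. A. Gusmão, Phys. Rev. B **93**, 205441 (2016).
5. T. Liu, P. Wang, and Gao Xianlong, arXiv:1609.06939.
6. T. Liu, P. Wang, S. Chen, and Gao Xianlong, arXiv:1705.03783.
7. S. Jitomirskaya and C. A. Marx, Commun. Math. Phys. **316**, 237 (2012); erratum **317**, 269 (2013).
8. A. Avila, S. Jitomirskaya, and C. A. Marx, Invent. Math. **210**, 283 (2017).
9. S. Becker, S. Jitomirskaya, and I. Krasovsky, arXiv:2610.35822.
10. T. Liu and X. Xia, arXiv:2101.03465 (their model II is our Eq. (2)).
11. X.-C. Zhou *et al.*, arXiv:2503.24380.
12. P. J. D. Crowley, A. Chandran, and C. R. Laumann, arXiv:1801.07269 and arXiv:1812.01660.
13. E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. **16**, 407 (1961).
14. A. Avila, S. Jitomirskaya, and C. Sadel, J. Eur. Math. Soc. **16**, 1915 (2014).
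15. J. Avron, P. van Mouche, and B. Simon, Commun. Math. Phys. **132**, 103 (1990).
16. A. Avila, arXiv:1006.0704; *KAM, Lyapunov exponents, and the spectral dichotomy for typical one-frequency Schrödinger operators* (2023).
17. W. G. Chambers, Phys. Rev. **140**, A135 (1965).
18. K. Takemura, SIGMA **14**, 061 (2018).
19. A. Furman, Ann. Inst. H. Poincaré Probab. Statist. **33**, 797 (1997).
20. B. Simon, Commun. Math. Phys. **89**, 227 (1983); P. Deift and B. Simon, *ibid.* **90**, 389 (1983).
21. A. Poltoratski and C. Remling, Commun. Math. Phys. **288**, 1007 (2009).
22. D. J. Thouless, Phys. Rev. B **28**, 4272 (1983).
23. F. Delyon, J. Phys. A **20**, L21 (1987).
24. M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).
25. G. Atkinson, J. London Math. Soc. (2) **13**, 486 (1976).
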